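\documentclass[a4paper,reqno]{amsart}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}

\newcommand{\Wedge}[1]{{\textstyle\bigwedge^{#1}}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Ft}{\widetilde{\mathcal{F}}}
\newcommand{\Fb}{\mathcal{F}^{\partial}}
\newcommand{\wt}{\widetilde{\varpi}}
\newcommand{\Sl}{\mathsf{S}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Met}{\mathrm{Met}}
\newcommand{\eps}{\varepsilon}

\title[The Palatini--Cartan--Holst phase space]{A short derivation of the reduced phase space of Palatini--Cartan--Holst theory}
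\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cattaneo and Schiavina showed that, on a space-like or time-like boundary, the reduced phase space of Palatini--Cartan--Holst theory is a coisotropic reduction and agrees with that of Einstein--Hilbert theory. This paper gives a short proof of their result, including the off-shell Poisson brackets, for all real values of the parameters and every choice of structural constraint.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
General Relativity has a metric formulation, given by the Einstein--Hilbert (EH) action, and a formulation in terms of a co-frame and an independent connection, given by the Palatini--Cartan--Holst (PCH) action \cite{Holst}. Their field equations are equivalent up to gauge transformations. To compare them as Hamiltonian theories one has to compare their reduced phase spaces, that is, the symplectic spaces of admissible data on a hypersurface modulo symmetries. For EH theory these data are a metric and its momentum, subject to the energy and momentum constraints \cite{ADM}.

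Cattaneo and Schiavina \cite{CS} carried out the comparison with the method of Kijowski and Tulczyjew \cite{KT}. The purpose of this paper is to give a short and self-contained proof of their result.

The statement is the following. Consider the action
\[
S[e,\omega]=\int_M \frac12\,e^2\,TF_\omega+\frac{\Lambda}{4}\,e^4,\qquad T=1+\gamma^{-1}\star,
\]
on a four-manifold with boundary $\Sigma$. The space of boundary fields consists of pairs $(e,\omega)$ on $\Sigma$ modulo the shifts $\omega\mapsto\omega+v$ with $e\,Tv=0$, and it is a cotangent bundle (Theorem \ref{thm:fields}). If the metric induced on $\Sigma$ is nondegenerate, each class has exactly one representative satisfying the \emph{structural constraint} $p\,d_\omega e=0$, where $p$ is any projection onto the kernel of $e\wedge\cdot$ (Proposition \ref{prop:slice}). Evaluated on these representatives, the functions
\[
L_\alpha=\int_\Sigma (T\alpha)\,e\,d_\omega e,\qquad J_\mu=\int_\Sigma\mu\,\big(e\,TF_\omega+\Lambda e^3\big)
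\]
close under the Poisson bracket (Theorem \ref{thm:constraints}). Reduction by the $L_\alpha$ gives the boundary fields of EH theory, and the $J_\mu$ become the energy and momentum constraints (Theorem \ref{thm:EH}). These four statements correspond to Theorem 4.6, Proposition 4.16, Theorem 4.22 with Corollary 4.23, and Theorem 4.25 of \cite{CS}.

The main obstacle is that $J_\mu$ depends on the representative, so that its Hamiltonian vector field depends on $p$ and on the derivative of $p$ with respect to $e$. We never compute this vector field. One integration by parts gives
\begin{equation}\label{e:idea}
\delta J_\mu=\iota_{A_\mu}\varpi-\int_\Sigma\mu\,(d_\omega e)\,T\delta\omega,
\end{equation}
where $\varpi$ is the symplectic form and $A_\mu$ is a simple vector field. When the structural constraint holds, the torsion $d_\omega e$ is a linear function of $e\,d_\omega e$. Hence the last term of \eqref{e:idea}, \emph{evaluated on any vector whatsoever}, is one of the $L_\alpha$. Using \eqref{e:idea} twice reduces $\{J_\mu,J_\nu\}$ to $\varpi(A_\mu,A_\nu)$, which the Bianchi identity evaluates in one line.

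The other steps are short as well. The structural constraint is solved by the argument that gives uniqueness of the Levi--Civita connection, and the comparison with EH theory follows from one determinant identity. There is no case distinction on the signature, no gauge fixing, and no formula for the spin connection.

\subsection*{Earlier work}
The statements, the structural constraint and the coordinate $t$ of Theorem \ref{thm:fields} are due to \cite{CS}, but no result of that paper is used here. Its proof of the brackets differentiates the structural constraint, and carries the resulting operators and their adjoints through the computation. It also uses the Bianchi identity, and remarks in passing that coisotropy alone could be checked at $d_\omega e=0$.

Canepa, Cattaneo and Schiavina \cite{CCS} simplified that analysis by choosing one particular structural constraint, adapted to a transversal vector, and this choice remains in use \cite{CFT}. They split $\mu$ into tangential and transversal parts, find the Hamiltonian vector fields of the three resulting families of constraints, and compute the brackets pair by pair. This yields very explicit structure functions. They leave out the Holst term and refer to \cite{CS} for the comparison with EH theory. We use their sign rule for products. Their observation that $J_\mu$ is stationary under shifts of $\omega$ when the torsion vanishes is a special case of \eqref{e:idea}.

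On the torsion-free locus, the vector field $A_\mu$ appears in the presymplectic formulation of Barbero, D\'iaz, Margalef-Bentabol and Villase\~nor \cite{BDMV}; see also \cite{BMVV}. A formulation with first class constraints only was obtained by Montesinos, Romero and Celada \cite{MRC}. Our use of \eqref{e:idea} is an off-shell analogue of Dirac's principle that second class constraints do not affect the brackets of first class ones on the constraint surface \cite{Dirac}.

The ideas behind Section \ref{s:EH} are known. The splitting of a connection along the internal normal is found in \cite{Peldan,FGP}, and the tetrad and metric symplectic potentials were compared by De Paoli and Speziale \cite{DPS} and by Freidel, Geiller and Pranzetti \cite{FGP}. We give a brief, complete version of that computation.

\section{Boundary data and constraints}
The variation of a local action on $M$ is the sum of a bulk term and a boundary term $\theta$. The latter is a one-form on the space $\Ft$ of \emph{pre-boundary fields}, the restrictions of the fields to $\Sigma=\partial M$. We set $\wt=-\delta\theta$. Following \cite{KT}, the \emph{space of boundary fields} $(\Fb,\varpi)$ is the leaf space of the kernel of $\wt$. The field equations restricted to $\Sigma$ define a subset of $\Fb$, and the \emph{reduced phase space} is the quotient of this subset by the null directions of $\varpi$.

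We take $M$ compact and oriented, and treat each component of $\Sigma$ separately.\footnote{For noncompact $\Sigma$ the computations are the same, with multipliers and variations of compact support.} All fields are smooth, and symplectic forms are weakly nondegenerate. An expression is \emph{local} if its value at $x\in\Sigma$ is a smooth function of $x$ and of finitely many derivatives of its arguments at $x$. A local functional is the integral of such an expression. Our conventions are
\[
\iota_{\mathbb{X}_f}\varpi=\delta f,\qquad \{f,f'\}=\delta f'(\mathbb{X}_f).
\]
As in \cite{CS}, the zero locus of a family of constraints is called \emph{coisotropic} if their brackets are combinations of the constraints, with local multipliers that may depend on the fields.

\section{Palatini--Cartan--Holst theory}
Let $\V\to M$ be an oriented vector bundle isomorphic to $TM$, with a fibre metric $\eta=\langle\cdot,\cdot\rangle$ of signature $(+,+,+,-)$. We use the same name for its restriction to $\Sigma$, and write
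\[
E^{i,j}=\Wedge{i}T^*\Sigma\otimes\Wedge{j}\V,\qquad \Omega^{i,j}=\Gamma(E^{i,j}).
\]
Products are taken in the exterior algebra of $T^*\Sigma\oplus\V$, and likewise on $M$. Thus $E^{i,j}$ has parity $i+j$, and \emph{elements of $\Omega^{1,1}$ commute with everything}. We write $h=dx^ah_a$ for the components of a one-form. The volume form $\Tr\colon\Wedge4\V\to\mathbb{R}$ identifies $\Omega^{3,4}$ with the top forms on $\Sigma$, and is left implicit. The product $E^{i,j}\times E^{3-i,4-j}\to E^{3,4}$ is a perfect pairing.

We identify $\Wedge2\V$ with $\mathfrak{so}(\V)$ by
\[
[ab,c]=\langle b,c\rangle\,a-\langle a,c\rangle\,b,\qquad a,b,c\in\V,
\]
and extend this action to $\Wedge{\bullet}\V$ as a derivation. For an orthogonal connection $\omega$, the operator $d_\omega$ is an odd derivation. For $v\in\Omega^{1,2}$ we put $[v,\cdot]=dx^a[v_a,\cdot]$, so that
\[
d_{\omega+v}=d_\omega+[v,\cdot],\quad F_{\omega+v}=F_\omega+d_\omega v+\tfrac12[v,v],\quad d_\omega^2=[F_\omega,\cdot],\quad d_\omega F_\omega=0.
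\]
The Hodge star on $\Wedge2\V$ is determined by
\begin{equation}\label{e:star}
\Tr(a\,b\,{\star B})=\langle a,[B,b]\rangle,\qquad a,b\in\V,\quad B\in\Wedge2\V.
\end{equation}
Fix $\Lambda\in\mathbb{R}$ and a Barbero--Immirzi parameter $\gamma\in(\mathbb{R}\setminus\{0\})\cup\{\infty\}$, and set $T=1+\gamma^{-1}\star$. Then $T$ commutes with $SO(\V)$ and with $d_\omega$, and $(TB)B'=B\,TB'$. It is invertible because $\star^2=-1$.

\begin{definition}
The fields of PCH theory are an isomorphism $e\colon TM\to\V$ and an orthogonal connection $\omega$ on $\V$. The action is\footnote{Other conventions for products, or for $\Wedge2\V\simeq\mathfrak{so}(\V)$, only rescale $S$, $\Lambda$ and $\gamma$ by nonzero constants.}
\[
S=\int_M\frac12\,e^2\,TF_\omega+\frac\Lambda4\,e^4 .
\]
\end{definition}

The field equations are equivalent to $d_\omega e=0$ and $e\,TF_\omega+\Lambda e^3=0$. The pre-boundary fields are pairs $(e,\omega)$, where $\omega$ is an orthogonal connection over $\Sigma$ and $e$ lies in the open set $\mathcal{E}\subset\Omega^{1,1}$ of injective bundle maps $T\Sigma\to\V$. On tangent vectors $Y=(Y_e,Y_\omega)\in\Omega^{1,1}\oplus\Omega^{1,2}$, the boundary term of $\delta S$ and the associated two-form are
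\begin{equation}\label{e:forms}
\theta(Y)=\frac12\int_\Sigma e^2\,TY_\omega,\qquad
\wt(Y,Y')=\int_\Sigma Y'_e\,(e\,TY_\omega)-Y_e\,(e\,TY'_\omega).
\end{equation}
We write $\tau=d_\omega e$ for the torsion. For $\alpha\in\Omega^{0,2}$ and $\mu\in\Omega^{0,1}$ we define functions on $\Ft$ by
\begin{equation}\label{e:LJ}
L_\alpha=\int_\Sigma(T\alpha)\,e\,\tau,\qquad J_\mu=\int_\Sigma\mu\,\big(e\,TF_\omega+\Lambda e^3\big).
\end{equation}

\begin{remark}
Everything below also holds for Euclidean $\eta$, provided $\gamma^2\neq1$ so that $T$ is invertible.
\end{remark}

\section{The boundary structure}

\subsection{Boundary fields and the structural constraint}

\begin{lemma}\label{lem:wedge}
Let $e\in\mathcal{E}$. Multiplication by $e$ is injective on $E^{1,1}$ and maps $E^{1,2}$ onto $E^{2,3}$.
\end{lemma}

\begin{proof}
The equation $eh=0$ means $e_ah_b=e_bh_a$ for all $a,b$. Multiplying by $e_a$ shows that $h_a\in\mathrm{span}(e_a,e_b)$ for both values of $b\ne a$, so $h_a=\lambda_ae_a$. The equation now reads $\lambda_a+\lambda_b=0$ for all $a\neq b$, which forces $h=0$. The second map is the transpose of the first.
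\end{proof}

\begin{theorem}\label{thm:fields}
The space of boundary fields is the quotient of $\Ft$ by the shifts $\omega\mapsto\omega+v$ with $e\,Tv=0$, and $\theta$ descends to it. For any reference connection $\omega_0$, the map
\[
\pi(e,\omega)=(e,t),\qquad t=e\,T(\omega-\omega_0),
\]
identifies $\Fb$ with $T^*\mathcal{E}=\mathcal{E}\times\Omega^{2,3}$, with its canonical symplectic form
\begin{equation}\label{e:darboux}
\varpi(Y,Y')=\int_\Sigma Y'_e\,Y_t-Y_e\,Y'_t.
\end{equation}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:wedge}, $\pi$ is an affine bundle over $\mathcal{E}\times\Omega^{2,3}$, and its fibres are the stated classes. Its differential is given by
\begin{equation}\label{e:Yt}
Y_t=Y_e\,T(\omega-\omega_0)+e\,TY_\omega .
\end{equation}
Hence $\theta(Y)=\frac12\int_\Sigma (e\,Y_t-Y_e\,t)$. So $\theta$ descends and $\wt=\pi^*\varpi$. Since $\varpi$ is nondegenerate, the kernel of $\wt$ is the vertical bundle of $\pi$.
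\end{proof}

By \eqref{e:darboux}, every local functional of $(e,t)$ has a local Hamiltonian vector field, whose components are its variational derivatives up to sign.

The gauge group $\mathcal{G}=\Gamma(SO(\V))$ acts on $\Ft$ with generators $G_\alpha=([\alpha,e],-d_\omega\alpha)$. It preserves $\theta$, so it also acts on $\Fb$. The integrals \eqref{e:LJ} are unchanged when the fields and the multiplier are transformed together, which gives
\begin{equation}\label{e:equiv}
\delta L_{\alpha'}(G_\alpha)=L_{[\alpha',\alpha]},\qquad \delta J_\mu(G_\alpha)=-J_{[\alpha,\mu]}.
\end{equation}

\begin{lemma}\label{lem:moment}
We have $\delta L_\alpha=\iota_{G_\alpha}\wt$. Consequently, $L$ descends to an equivariant momentum map on $\Fb$, and $e\,Tv=0$ implies $e\,[v,e]=0$.
\end{lemma}

\begin{proof}
Integrating by parts, $L_\alpha=\frac12\int_\Sigma (T\alpha)\,d_\omega(e^2)=\theta(G_\alpha)$. Since $\theta$ is invariant, Cartan's formula gives $\delta L_\alpha=-\iota_{G_\alpha}\delta\theta$. If $e\,Tv=0$, then $(0,v)$ is in the kernel of $\wt$, so $0=\delta L_\alpha(0,v)=\int_\Sigma(T\alpha)\,e\,[v,e]$ for all $\alpha$.
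\end{proof}

The last implication also holds pointwise, because the kernel of $v\mapsto e\,Tv$ is a subbundle and so each of its vectors extends to a section.

\emph{From now on we restrict to those $e$ for which $g=e^*\eta$ is nondegenerate.} Then $\V=W\oplus\mathbb{R}n$, where $W=e(T\Sigma)$ and $n\perp W$ has norm $\eps=\langle n,n\rangle=\pm1$. We fix the sign of $n$ by
\begin{equation}\label{e:normal}
e^3n=6\eps\,\vol,
\end{equation}
where $\vol$ is the volume form of $g$. Every $v\in E^{1,2}$ splits as
\begin{equation}\label{e:split}
v=v^W+hn,\qquad v^W\in T^*\Sigma\otimes\Wedge2W,\qquad h=\eps[v,n]\in T^*\Sigma\otimes W,
\end{equation}
and
\begin{equation}\label{e:hn}
[hn,e]=-dx^adx^b\,\langle h_a,e_b\rangle\,n.
\end{equation}

\begin{lemma}\label{lem:complement}
Multiplication by $e$ maps $E^{2,1}$ onto $E^{3,2}$. Its kernel $\mathcal{K}$ has rank $6$, and
\[
\mathcal{C}^0=\{\sigma e+\rho n\ :\ \sigma\in E^{1,0},\ \rho\in E^{2,0}\}
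\]
is a complement of $\mathcal{K}$.
\end{lemma}

\begin{proof}
The two terms of $e(\sigma e+\rho n)=\sigma e^2+\rho\,en$ take values in $\Wedge2W$ and in $Wn$. If the sum vanishes, then $\sigma\,dx^adx^b=0$ and $\rho\,dx^a=0$ for all $a,b$, so $\sigma=\rho=0$. Thus $\mathcal{C}^0$ has rank $6$ and injects into $E^{3,2}$, which also has rank $6$. Finally, $E^{2,1}$ has rank $12$.
\end{proof}

Let $\mathcal{C}$ be \emph{any} complement of $\mathcal{K}$ whose fibre at $x$ depends smoothly on $(x,e(x))$. If it is defined only on an open set of such pairs, we restrict to the fields with values in that set. Let $p$ be the projection onto $\mathcal{K}$ along $\mathcal{C}$, and set
\[
\Sl=\{(e,\omega)\in\Ft\ :\ p\,\tau=0\}.
\]

\begin{proposition}\label{prop:slice}
The map $\pi$ restricts to a symplectomorphism $(\Sl,\wt|_{\Sl})\to(\Fb,\varpi)$, whose inverse is local in $(e,t)$.
\end{proposition}

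\begin{proof}
Given $(e,t)$, we must find $v=\omega-\omega_0$ with
\[
\big(e\,Tv,\ p[v,e]\big)=\big(t,\ -p\,d_{\omega_0}e\big).
\]
The left-hand side is a bundle map $E^{1,2}\to E^{2,3}\oplus\mathcal{K}$ between bundles of rank $18=12+6$, and it depends smoothly on $(x,e(x))$. If it is injective at every point, the solution exists, is unique and is local. The proposition then follows from $\wt=\pi^*\varpi$.

Suppose that $e\,Tv=0$ and $p[v,e]=0$. By Lemma \ref{lem:moment} we have $[v,e]\in\mathcal{K}$, so $[v,e]=0$. By \eqref{e:split} and \eqref{e:hn}, the $W$-component of this equation is $[v^W,e]=0$. The tensor $\langle[v^W_a,e_b],e_c\rangle$ is then symmetric in $a,b$ and skew in $b,c$, so it vanishes. Hence $v=hn$. Since $\star$ maps $Wn$ to $\Wedge2W$, the component of $e\,Tv=0$ containing $n$ is $ehn=0$. Thus $eh=0$, and $h=0$ by Lemma \ref{lem:wedge}.
\end{proof}

We identify $\Fb$ with $\Sl$, and regard $L_\alpha$ and $J_\mu$ as functions on $\Fb$ by restriction. They are local functionals of $(e,t)$. By \eqref{e:Yt} and Proposition \ref{prop:slice}, a vector $Y$ tangent to $\Sl$ is specified by prescribing $Y_e$ and $e\,TY_\omega$ freely, and it is a local function of these data and of the fields.

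\subsection{The constraint algebra}
Multiplication by $e$ is an isomorphism $\mathcal{C}\to E^{3,2}$, and $E^{0,2}$ is dual to $E^{3,2}$. So for each $\beta\in E^{1,3}$ there is a unique $\ell(\beta)\in E^{0,2}$ such that $\beta\,c=(T\ell(\beta))\,e\,c$ for all $c\in\mathcal{C}$. On $\Sl$ the torsion takes values in $\mathcal{C}$, and therefore
\begin{equation}\label{e:ell}
\int_\Sigma\beta\,\tau=L_{\ell(\beta)}\quad\text{on $\Sl$, for every }\beta\in\Omega^{1,3}.
\end{equation}
In particular, the common zero locus of the $L_\alpha$ in $\Sl$ is
\[
\Z=\{(e,\omega)\in\Ft\ :\ d_\omega e=0\}.
\]

\begin{theorem}\label{thm:constraints}
For every complement $\mathcal{C}$, the following identities hold on all of $\Fb\simeq\Sl$:
\begin{subequations}
\begin{align}
\{L_\alpha,L_{\alpha'}\}&=L_{[\alpha',\alpha]},\label{e:LL}\\
\{J_\mu,L_\alpha\}&=J_{[\alpha,\mu]}+L_{H^{\alpha,\mu}},\label{e:JL}\\
\{J_\mu,J_\nu\}&=L_{X^{\mu,\nu}},\label{e:JJ}
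\end{align}
\end{subequations}
where $H^{\alpha,\mu}$ and $X^{\mu,\nu}$ are local in the fields and the multipliers. Hence the zero locus of the constraints,
\[
C_{PCH}=\{(e,\omega)\ :\ d_\omega e=0,\ \ e\,TF_\omega+\Lambda e^3=0\},
\]
is coisotropic. It does not depend on $\mathcal{C}$.
\end{theorem}

\begin{proof}
Put $\Phi=TF_\omega+3\Lambda e^2$, and let $A_\mu$ be the local vector field tangent to $\Sl$ with
\[
(A_\mu)_e=-d_\omega\mu,\qquad e\,T(A_\mu)_\omega=\mu\,\Phi .
\]
Let $Y$ be any vector tangent to $\Ft$ at a point of $\Sl$. Integrating by parts and comparing with \eqref{e:forms},
\begin{equation}\label{e:key}
\begin{aligned}
\delta J_\mu(Y)&=\int_\Sigma Y_e\,\mu\,\Phi+\mu\,e\,d_\omega(TY_\omega)\\
&=\int_\Sigma Y_e\,\mu\,\Phi+(d_\omega\mu)\,e\,TY_\omega-\mu\,\tau\,TY_\omega\\
&=\wt(A_\mu,Y)-L_{b(\mu,Y)},
\end{aligned}
\end{equation}
where $b(\mu,Y)=\ell\big((TY_\omega)\,\mu\big)$, by \eqref{e:ell}.

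By Lemma \ref{lem:moment}, the Hamiltonian vector field $\mathbb{L}_\alpha$ of $L_\alpha$ is the vector field tangent to $\Sl$ that has the same projection to $\Fb$ as $G_\alpha$. Thus $\mathbb{L}_\alpha=G_\alpha+V_\alpha$, where $V_\alpha$ is local and lies in the kernel of $\wt$. Since $\delta L_{\alpha'}(V_\alpha)=0$, equation \eqref{e:equiv} gives \eqref{e:LL}. By \eqref{e:equiv} and \eqref{e:key},
\[
\{J_\mu,L_\alpha\}=-\delta J_\mu(G_\alpha+V_\alpha)=J_{[\alpha,\mu]}+L_{b(\mu,V_\alpha)}.
\]
This is \eqref{e:JL}, with $H^{\alpha,\mu}=b(\mu,V_\alpha)$.

Let $\mathbb{J}_\mu$ be the Hamiltonian vector field of $J_\mu$ on $\Sl$. It exists and is local, because $J_\mu$ is a local functional of $(e,t)$. Applying \eqref{e:key} twice,
\begin{align*}
\{J_\mu,J_\nu\}=\delta J_\nu(\mathbb{J}_\mu)
&=\varpi(A_\nu,\mathbb{J}_\mu)-L_{b(\nu,\mathbb{J}_\mu)}\\
&=-\delta J_\mu(A_\nu)-L_{b(\nu,\mathbb{J}_\mu)}\\
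&=-\varpi(A_\mu,A_\nu)+L_{b(\mu,A_\nu)}-L_{b(\nu,\mathbb{J}_\mu)}.
\end{align*}
The Bianchi identity gives $d_\omega\Phi=6\Lambda e\tau$, so by \eqref{e:forms}
\[
\varpi(A_\mu,A_\nu)=\int_\Sigma\big((d_\omega\mu)\,\nu-\mu\,d_\omega\nu\big)\Phi=\int_\Sigma d_\omega(\mu\nu)\,\Phi=-6\Lambda\int_\Sigma\mu\nu\,e\,\tau .
\]
This proves \eqref{e:JJ}, with $X^{\mu,\nu}=6\Lambda\,T^{-1}(\mu\nu)+b(\mu,A_\nu)-b(\nu,\mathbb{J}_\mu)$.
\end{proof}

\begin{remark}
The complement $\mathcal{C}^0$ is globally defined and gauge equivariant. For this choice $G_\alpha$ is tangent to $\Sl$, so $V_\alpha=0$ and $H^{\alpha,\mu}=0$.
\end{remark}

\begin{remark}
Our statements differ from the printed ones in \cite{CS} at two points, and at both they follow the proofs given there. For finite $\gamma$, the shifts of $\omega$ satisfy $e\,Tv=0$ rather than $ev=0$. The bracket in \eqref{e:JL} is $\{J_\mu,L_\alpha\}$ rather than $\{L_\alpha,J_\mu\}$.
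\end{remark}

\subsection{Reduction to Einstein--Hilbert theory}\label{s:EH}
Let $\Met$ be the set of nondegenerate metrics on $\Sigma$ of the form $e^*\eta$. The space of boundary fields of EH theory is $\Fb_{EH}=T^*\Met$, with
\[
\theta_{EH}=\int_\Sigma\Pi^{ab}\,\delta g_{ab},\qquad\varpi_{EH}=-\delta\theta_{EH}.
\]
Momenta correspond bijectively to symmetric tensors $K$ through
\begin{equation}\label{e:Pi}
\Pi^{ab}=\tfrac12\big(K^{ab}-g^{ab}\tr K\big)\vol .
\end{equation}
Let $D$ be the Levi--Civita connection of $g$ and $R$ its scalar curvature. The locus $C_{EH}$ is defined by the energy and momentum constraints \cite{ADM}
\[
\mathcal{H}:=\tfrac12\big((\tr K)^2-\tr (K^2)\big)-\tfrac\eps2\,(R-12\Lambda)=0,\qquad D_a\Pi^{ab}=0.
\]
In this normalisation, the cosmological constant in Einstein's equations is $6\Lambda$.

For a pre-boundary field $(e,\omega)$, put
\[
k=d_\omega n,\qquad K_{ab}=\langle k_a,e_b\rangle,\qquad \Gamma=\omega-\eps\,kn.
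\]
The form $k$ takes values in $W$, because $n$ has constant norm.

\begin{lemma}\label{lem:Z}
The map $(e,\omega)\mapsto(e,K)$ identifies $\Z$ with the space of pairs $(e,K)$ with $K$ symmetric. On $\Z$, the connection $\Gamma$ annihilates $n$ and restricts to $D$ on $W\simeq T\Sigma$, and
\begin{equation}\label{e:GC}
F_\omega=F_\Gamma+\tfrac\eps2\,k^2+\eps\,(d_\Gamma k)\,n .
\end{equation}
\end{lemma}

\begin{proof}
We have $d_\Gamma n=k-\eps[kn,n]=0$. So $\omega$ is equivalent to the pair formed by a metric connection $\Gamma$ on $W\simeq T\Sigma$ and an arbitrary tensor $K$. By \eqref{e:hn},
\[
d_\omega e=d_\Gamma e-\eps K_{ab}\,dx^adx^b\,n,
\]
where $d_\Gamma e$ takes values in $W$ and is the torsion of $\Gamma$. Hence $d_\omega e=0$ if and only if $\Gamma=D$ and $K$ is symmetric. Finally, $[k_an,k_bn]=-\eps k_ak_b$ gives $[kn,kn]=\eps k^2$, and \eqref{e:GC} follows.
\end{proof}

Define $\varphi\colon\Z\to\Fb_{EH}$ by $\varphi(e,\omega)=(g,\Pi)$, with $\Pi$ given by \eqref{e:Pi}.

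\begin{theorem}\label{thm:EH}
The map $\varphi$ is a principal $\mathcal{G}$-bundle. For every function $N$ and vector field $\xi$ on $\Sigma$, the following identities hold on $\Z$:
\begin{align}
\theta&=\varphi^*\theta_{EH}+\delta\int_\Sigma\tr K\,\vol,\label{e:thetaEH}\\
J_{Nn+e(\xi)}&=\int_\Sigma N\,\mathcal{H}\,\vol+2\,\xi_b\,D_a\Pi^{ab}.\label{e:JEH}
\end{align}
Consequently, $\varphi$ induces a symplectomorphism from the Marsden--Weinstein quotient \cite{MW} $L^{-1}(0)/\mathcal{G}=\Z/\mathcal{G}$ to $\Fb_{EH}$, which maps $C_{PCH}/\mathcal{G}$ onto $C_{EH}$. The two theories therefore have the same reduced phase space.
\end{theorem}

\begin{proof}
\emph{The fibres.} The map $\varphi$ is gauge invariant, and it is surjective by Lemma \ref{lem:Z}. If $e$ and $e'$ induce the same metric, the equations $ue=e'$ and $un=n'$ define an isometry $u$ of $\V$. By \eqref{e:normal}, $u$ lies in $\mathcal{G}$, and it is the only element of $\mathcal{G}$ taking $e$ to $e'$. If the tensors $K$ also agree, then $u$ takes $\omega$ to $\omega'$ by Lemma \ref{lem:Z}. So the fibres of $\varphi$ are free orbits. For $g'$ near $g$, the co-frame $e\circ(g^{-1}g')^{1/2}$ induces $g'$. This shows that $\Met$ is open and provides smooth local sections of $\varphi$.

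\emph{The Holst terms vanish.} For $a\in\Omega^{i,1}$ and $B\in\Omega^{j,2}$, equation \eqref{e:star} gives $a\,e\,{\star B}=\pm\langle a,[B,e]\rangle$, with a sign depending only on $i$ and $j$. Along $\Z$ we have $[F_\omega,e]=d_\omega^2e=0$ and $[\delta\omega,e]=-d_\omega\delta e$. Hence
\[
\mu\,e\,{\star F_\omega}=0,\qquad \int_\Sigma e^2\,{\star\delta\omega}=\pm\int_\Sigma\langle e,d_\omega\delta e\rangle=\pm\int_\Sigma\langle d_\omega e,\delta e\rangle=0.
\]
We may therefore replace $T$ by $1$ in $\theta$ and in $J_\mu$.

\emph{A determinant identity.} Regard the $W$-component of $h\in\Omega^{1,1}$ as an endomorphism of $T\Sigma\simeq W$. By \eqref{e:normal}, $(e+h)^3n=6\eps\det(1+h)\,\vol$. Taking the terms of degree one and two in $h$, and polarising,
\begin{equation}\label{e:det}
e^2h\,n=2\eps\,\tr h\,\vol,\qquad e\,h\,h'\,n=\eps\big(\tr h\,\tr h'-\tr(h\circ h')\big)\vol .
\end{equation}
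We also use repeatedly that $\Wedge4W=0$.

\emph{The one-form.} By \eqref{e:split} and the variation of $k=d_\omega n$,
\[
e^2\delta\omega=\eps\,e^2[\delta\omega,n]\,n=\eps\,e^2(\delta k-d_\omega\delta n)\,n.
\]
The second term integrates by parts to a multiple of $\int_\Sigma e^2\,\delta n\,k$, which vanishes because all four factors take values in $W$. So \eqref{e:det} gives $\theta=\int_\Sigma\tr(\delta k)\,\vol$. Varying $k_a=K_a{}^be_b$ and using the symmetry of $K$,
\[
\tr(\delta k)=\delta\tr K+K^{ab}\langle\delta e_a,e_b\rangle=\delta\tr K+\tfrac12K^{ab}\delta g_{ab}.
\]
Together with $\delta\vol=\frac12g^{ab}\delta g_{ab}\,\vol$, this is \eqref{e:thetaEH}.

\emph{The constraints.} Insert \eqref{e:GC} in $J_\mu$. For $\mu=Nn$, the term containing $d_\Gamma k$ drops out. We have $F_\Gamma=-\frac14R^{cd}{}_{ab}(dx^ae_c)(dx^be_d)$ with $R=R^{ab}{}_{ab}$, so \eqref{e:det} gives $e\,F_\Gamma\,n=-\frac\eps2R\,\vol$. Therefore
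\[
J_{Nn}=\int_\Sigma N\big(e\,F_\Gamma+\tfrac\eps2\,e\,k^2+\Lambda e^3\big)n=\int_\Sigma N\,\mathcal{H}\,\vol .
\]
For $\mu=e(\xi)$, only the term containing $d_\Gamma k$ survives. Integrating by parts with $d_\Gamma e=0$ and $d_\Gamma n=0$, and using \eqref{e:det},
\[
J_{e(\xi)}=\eps\int_\Sigma\mu\,e\,(d_\Gamma k)\,n=\eps\int_\Sigma e\,(d_\Gamma\mu)\,k\,n=-2\int_\Sigma\Pi^{ab}D_a\xi_b .
\]
One more integration by parts proves \eqref{e:JEH}.

\emph{Conclusion.} By \eqref{e:thetaEH}, $\varpi|_{\Z}=\varphi^*\varpi_{EH}$. Every $\mu$ has the form $Nn+e(\xi)$, so \eqref{e:JEH} gives $C_{PCH}=\varphi^{-1}(C_{EH})$. Thus $\varphi$ identifies $C_{PCH}/\mathcal{G}$ with $C_{EH}$, together with their two-forms, and hence identifies their quotients by the null directions.
\end{proof}

\begin{remark}
As usual in Marsden--Weinstein reduction, we divide by the whole group $\mathcal{G}$, including the components that do not contain the identity. In the space-like case, $\Met$ consists of all Riemannian metrics on $\Sigma$, because $(g^{-1}g')^{1/2}$ exists for any two of them. In the time-like case, the same square root shows that $\Met$ is both open and closed in the space of Lorentzian metrics on $\Sigma$. It is therefore a union of connected components, determined by the bundle $\V$.
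\end{remark}

\end{document}
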